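\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title{A Short Proof of the Limit Theorem for Bi-Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
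In this paper, a short proof is given of Skoufranis' theorem that bi-matrix models with $q$-deformed Fock space entries, together with their transposes, converge in distribution to left and right creation and annihilation operators. The proof exhibits an algebra homomorphism that intertwines the creation operators exactly and the annihilation operators up to $O(\frac1N)$. No partitions are used, and moments of length $n$ are shown to lie within $\frac{n!-1}{N}$ of their limits for every $q\in[-1,1]$. The same argument gives asymptotic bi-freeness from bounded constant matrices, and exact bi-freeness when $q=0$ and transposes are omitted. Finally, the limit theorems for Gaussian bi-matrix models are deduced from the case $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

Bi-free probability, initiated by Voiculescu in \cite{V2014}, studies the left and right actions on a free product simultaneously. Its central limit distributions are realized by left and right creation and annihilation operators on a Fock space, and its combinatorics is that of bi-non-crossing partitions \cite{CNS2015}.

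Matrix models entered free probability with Voiculescu's theorem on Gaussian matrices \cite{V1991}. Shlyakhtenko then treated matrices of $q$-deformed creation operators in \cite{Sh1997a}, and found exact models for $q=0$ in \cite{Sh1997b}. The bi-free counterparts are due to Skoufranis \cite{Sk2015}, who lets matrices of operators act on both sides of a matrix of vectors. His principal limit theorem, \cite[Theorem 6.1]{Sk2015}, says that such matrices with $q$-deformed entries converge in distribution, at rate $O(\frac1N)$, to undeformed left and right creation and annihilation operators. Its case $q=1$ contains the Gaussian limit theorems of that paper. The proof expands a moment over indices and pair partitions, glues the edges of a polygon, discards partitions by the vertex counts of \cite{Sh1997a}, and evaluates the remaining terms with $q$-commutation relations. Gao's extension to non-Gaussian random entries \cite{G2018} also proceeds by counting partitions.

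The goal of this paper is to replace the counting by one identity. Matrices over a Fock space form an algebra, and the left and right creation matrices are just left and right multiplication by certain elements $H_\alpha$. An annihilation matrix acts on a product of the $H_\alpha$ by deleting a factor. Deleting the nearest factor is what the limit operator does, and every other term has norm at most $\frac1N$. An induction on the length of the word finishes the proof.

Some of these ideas have precedents. For bosonic matrices it is a familiar principle in physics that annihilation operators shorten a chain of matrix creation operators without splitting it, to leading order in $N$. Lee and Rajeev \cite[Section 2]{LR1999} explain this diagrammatically and trace it to Thorn \cite{T1979}. Our identity (\ref{eq:key}) is a Fock space form of the contraction rule behind the Schwinger--Dyson equations for Gaussian matrices. The closest recent result is \cite[Theorems 5 and 6]{Sh2026}, where Shlyakhtenko uses operator norm estimates to prove strong convergence of the left matrices for $|q|<1$. Strong convergence fails once right matrices are added (Remark \ref{rem:strong}), so we estimate individual vectors instead, in the undeformed norm. This also covers $q=\pm1$. Fock space arguments replace moment combinatorics in \cite{BKNPW2026} too, there for the purpose of norm bounds.

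Five sections follow this introduction. Definitions are recalled in Section \ref{sec:background}, and the two lemmas on which everything rests are proved in Section \ref{sec:structure}. The main theorem is proved in Section \ref{sec:q}; no outside result is used up to that point.

Constant matrices are added in Section \ref{sec:constant}. This recovers \cite[Theorems 5.3 and 6.2]{Sk2015} and extends \cite[Theorem 6.3]{Sk2015} from diagonal matrices to arbitrary bounded ones.

Finally, the Gaussian results \cite[Theorems 4.10 and 4.11]{Sk2015} are deduced in Section \ref{sec:gaussian}. The Wishart, Haar, Boolean, and monotone models of \cite{Sk2015} are not treated, nor are unbounded sequences of constant matrices.

\section{Background on Bi-Matrix Models}
\label{sec:background}

\subsection*{Fock Spaces}
For an inner product space $\H$, let $\F(\H)=\bC\Omega\oplus\bigoplus_{d\geq1}\H^{\otimes d}$ be the algebraic Fock space. It is a graded algebra under $\otimes$ with unit $\Omega$, and \emph{it will always carry the undeformed inner product}, linear in the first entry. Let $\varphi(T)=\langle T\Omega,\Omega\rangle$, and let $\sigma$ be the linear map that reverses the order of every elementary tensor. For $h\in\H$ and $p\geq1$ define
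\[
\partial_p(h)(g_1\otimes\cdots\otimes g_d)=\langle g_p,h\rangle\, g_1\otimes\cdots\otimes g_{p-1}\otimes g_{p+1}\otimes\cdots\otimes g_d,
\]
with $\partial_p(h)=0$ in degrees less than $p$. For $q\in[-1,1]$, the $q$-deformed creation and annihilation operators of \cite{BS1991} and their right-handed versions are
\[
a(h)\eta=h\otimes\eta,\qquad b(h)\eta=\eta\otimes h,\qquad a^*(h)=\sum_{p\geq1}q^{p-1}\partial_p(h),\qquad b^*(h)=\sigma a^*(h)\sigma,
\]
where $0^0=1$. For $q=0$ they are written $l(h)$, $r(h)$, $l^*(h)$, and $r^*(h)$.

\begin{rem}
The $q$-deformed Fock space is obtained from $\F(\H)$ by changing the inner product, dividing by the null vectors if $q=\pm1$, and completing. The degrees stay orthogonal and $\Omega$ stays a unit vector. Hence the vacuum expectation of a polynomial $T$ in the above operators is the coefficient of $\Omega$ in $T\Omega$, which is $\varphi(T)$. The deformed inner product can therefore be ignored, and $*$ treated as a label.
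\end{rem}

\subsection*{Left and Right Matrices}
Let $\X$ be a pointed vector space, that is, $\X=\bC\xi_0\oplus\mathring\X$, and let $p_\X$ give the coefficient of $\xi_0$. Put $\X_N=\M_N(\X)$ and $I_N=\mathrm{diag}(\xi_0,\ldots,\xi_0)$. As in \cite[Section 3]{Sk2015}, a matrix $[T_{i,j}]$ of operators on $\X$ has two actions on $\X_N$:
\[
L([T_{i,j}])[\xi_{i,j}]=\left[\sum_{x=1}^N T_{i,x}\,\xi_{x,j}\right]\qqand R([T_{i,j}])[\xi_{i,j}]=\left[\sum_{x=1}^N T_{x,j}\,\xi_{i,x}\right].
\]
Distributions are computed with respect to $\Psi_N(Z)=\frac1N\sum_{i} p_\X((ZI_N)_{i,i})$. We write $\Tr$ for the sum of the diagonal entries of a matrix, $\tr=\frac1N\Tr$, and $\xi^{\mathsf T}=[\xi_{j,i}]$.

\subsection*{Bi-Freeness}
The rest of this section is needed only in Sections \ref{sec:constant} and \ref{sec:gaussian}. The free product of pointed vector spaces $\X^1$ and $\X^2$ is the direct sum of $\bC\xi_0$ and all alternating tensor products of $\mathring\X^1$ and $\mathring\X^2$. It factors as $\X^i\otimes\Y^i$, where $\Y^i$ is spanned by $\xi_0$ and the alternating tensors not beginning in $\mathring\X^i$. For an operator $T$ on $\X^i$, let $\lambda_i(T)=T\otimes1$. Factoring at the right end instead defines $\rho_i(T)$.

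\begin{defn}[\cite{V2014}]
\label{defn:bifree}
Two families, each consisting of left and right variables, are \emph{bi-free} if their joint distribution can be realized on such a free product, with the left and right variables of the $i^{\mathrm{th}}$ family in the ranges of $\lambda_i$ and $\rho_i$ respectively. The definition for more families is analogous.
\end{defn}

The following is used only to name the limit in Section \ref{sec:gaussian}.

\begin{thm}[{\cite[Sections 6 and 7]{V2014}}]
\label{thm:clt}
Let $\{f_s\}_{s\in S_\ell\sqcup S_r}$ be vectors with real Gram matrix $C$. Put $x_s=l(f_s)+l^*(f_s)$ for $s\in S_\ell$ and $x_s=r(f_s)+r^*(f_s)$ for $s\in S_r$. With respect to $\varphi$, the family $(\{x_s\}_{s\in S_\ell},\{x_s\}_{s\in S_r})$ has the centred bi-free central limit distribution with covariance matrix $C$. Subfamilies built from mutually orthogonal sets of vectors are bi-free.
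\end{thm}

\section{The Structure of Matrices over a Fock Space}
\label{sec:structure}

\begin{cons}
\label{cons:model}
Fix $q\in[-1,1]$, $N\in\bN$, and a set $K$. Let $\H$ be spanned by an orthonormal set $\{h^k_{i,j}\mid k\in K,\ 1\leq i,j\leq N\}$. To handle transposes, let $\Lambda=K\sqcup\{k^t\mid k\in K\}$, and set $(k^t)^t=k$ and $h^{k^t}_{i,j}=h^k_{j,i}$. For $\alpha\in\Lambda$ define
\begin{align*}
L_\alpha&=\tfrac1{\sqrt N}L([a(h^\alpha_{i,j})]), & L^*_\alpha&=\tfrac1{\sqrt N}L([a^*(h^\alpha_{j,i})]),\\
R_\alpha&=\tfrac1{\sqrt N}R([b(h^\alpha_{i,j})]), & R^*_\alpha&=\tfrac1{\sqrt N}R([b^*(h^\alpha_{j,i})]).
\end{align*}
In the notation of \cite[Section 6]{Sk2015}, the operators $L_k,L_k^*,L_{k^t},L^*_{k^t}$ are $Z^{\ell,\cdot}_k,Z^{\ell,*}_k,Z^{\ell,t}_k,Z^{\ell,t*}_k$, and likewise on the right.

They act on $\X_N=\M_N(\F(\H))$, which is a graded algebra with unit $I_N$ and with $\M_N(\bC)$ as its part of degree zero. Give it the inner product $\langle\xi,\eta\rangle=\frac1N\sum_{i,j}\langle\xi_{i,j},\eta_{i,j}\rangle$, so that $\|I_N\|=1$ and $\Psi_N(Z)=\langle ZI_N,I_N\rangle$. If $H_\alpha=\frac1{\sqrt N}[h^\alpha_{i,j}]\in\X_N$, then
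\begin{equation}
\label{eq:creation}
L_\alpha\xi=H_\alpha\xi\qqand R_\alpha\xi=\xi H_\alpha.
\end{equation}
Moreover
\begin{equation}
\label{eq:D}
L_\alpha^*=\sum_{p\geq1}q^{p-1}D_{\alpha,p},\qquad\text{where}\qquad(D_{\alpha,p}\,\xi)_{i,j}=\frac1{\sqrt N}\sum_{x=1}^N\partial_p(h^\alpha_{x,i})\,\xi_{x,j}.
\end{equation}
Left and right are exchanged by $\Theta\xi=[\sigma\xi_{j,i}]$. This is an isometric involution that reverses products, transposes scalar matrices, and sends $H_\alpha$ to $H_{\alpha^t}$. Since $(R^*_\alpha\xi)_{i,j}=\frac1{\sqrt N}\sum_x\sigma a^*(h^{\alpha^t}_{x,j})\sigma\,\xi_{i,x}$, we have
\begin{equation}
\label{eq:mirror}
R^*_\alpha=\Theta L^*_{\alpha^t}\Theta.
\end{equation}
\end{cons}

Below, a \emph{contraction} is an element of $\M_N(\bC)$ of operator norm at most one. Multiplying by a contraction on either side does not increase the norm of $\X_N$.

\begin{lem}
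\label{lem:norms}
For all $\xi\in\X_N$ and $\alpha\in\Lambda$,
\[
\|H_\alpha\xi\|=\|\xi H_\alpha\|=\|\Tr(\xi H_\alpha)I_N\|=\|\xi^{\mathsf T}\|=\|\xi\|.
\]
If $\xi$ has degree at most $d$, then $\|L_\alpha^*\xi\|\leq d\|\xi\|$ and $\|R^*_\alpha\xi\|\leq d\|\xi\|$.
\end{lem}
\begin{proof}
The equalities are Pythagoras' theorem, as the $h^\alpha_{i,j}$ are orthonormal for fixed $\alpha$. For instance, $\Tr(\xi H_\alpha)=\frac1{\sqrt N}\sum_{i,j}\xi_{i,j}\otimes h^\alpha_{j,i}$ is an orthogonal sum. Next, the Cauchy--Schwarz inequality in $x$ followed by Bessel's inequality in $i$ gives
\[
\sum_{i,j}\|(D_{\alpha,p}\,\xi)_{i,j}\|^2\leq\sum_{x,j}\sum_i\|\partial_p(h^\alpha_{x,i})\xi_{x,j}\|^2\leq\sum_{x,j}\|\xi_{x,j}\|^2.
\]
Thus $\|D_{\alpha,p}\|\leq1$. Only $p\leq d$ contributes to $L_\alpha^*\xi$ in (\ref{eq:D}), which gives the first inequality. The second follows by (\ref{eq:mirror}).
\end{proof}

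The next lemma is the heart of the proof. The main theorem needs only the case $A_0=\cdots=A_d=I_N$.

\begin{lem}
\label{lem:key}
Let $M=A_0H_{\alpha_1}A_1\cdots H_{\alpha_d}A_d$, where $d\geq1$ and the $A_j$ are contractions. Then
\begin{align*}
\left\|L^*_\alpha M-\delta_{\alpha,\alpha_1}\tr(A_0)\,A_1H_{\alpha_2}\cdots H_{\alpha_d}A_d\right\|&\leq\frac dN,\\
\left\|R^*_\alpha M-\delta_{\alpha,\alpha_d}\tr(A_d)\,A_0H_{\alpha_1}\cdots H_{\alpha_{d-1}}A_{d-1}\right\|&\leq\frac dN.
\end{align*}
Both norms vanish if $q=0$ and $\alpha^t\notin\{\alpha_1,\ldots,\alpha_d\}$.
\end{lem}
\begin{proof}
By (\ref{eq:mirror}) it suffices to treat $L^*_\alpha$. For $p\leq d$, split $M=UH_{\alpha_p}V$ at its $p^{\mathrm{th}}$ factor $H$. The entries of $U$ are homogeneous of degree $p-1$, so
\[
(D_{\alpha,p}M)_{i,j}=\frac1N\sum_{x,u,v}\langle h^{\alpha_p}_{u,v},h^\alpha_{x,i}\rangle\,U_{x,u}\otimes V_{v,j}.
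\]
The inner product is $\delta_{u,x}\delta_{v,i}$ if $\alpha_p=\alpha$, is $\delta_{u,i}\delta_{v,x}$ if $\alpha_p=\alpha^t$, and is zero otherwise. Hence
\begin{equation}
\label{eq:key}
D_{\alpha,p}(UH_{\alpha_p}V)=\frac1N\begin{cases}\Tr(U)\,V&\text{if }\alpha_p=\alpha,\\ U^{\mathsf T}V&\text{if }\alpha_p=\alpha^t,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $p=1$ we have $U=A_0$, and the first case is exactly the term subtracted in the statement. This already proves the last assertion.

By (\ref{eq:D}), it remains to see that every other term has norm at most $\frac1N$. By Lemma \ref{lem:norms}, right multiplication by $V$ does not increase norms, and $\|U^{\mathsf T}\|=\|U\|\leq1$. This settles the second case. In the first case with $p\geq2$, write $U=U'H_{\alpha_{p-1}}A_{p-1}$. As $A_{p-1}$ has scalar entries, Lemma \ref{lem:norms} gives
\[
\|\Tr(U)I_N\|=\|\Tr(A_{p-1}U'H_{\alpha_{p-1}})I_N\|=\|A_{p-1}U'\|\leq1.\qedhere
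\]
\end{proof}

\section{Bi-Matrix Models with $q$-Deformed Entries}
\label{sec:q}

Let $\K$ be spanned by an orthonormal set $\{e_\alpha\}_{\alpha\in\Lambda}$. We say that $L_\alpha,L^*_\alpha,R_\alpha,R^*_\alpha$ \emph{correspond} to the operators $l(e_\alpha),l^*(e_\alpha),r(e_\alpha),r^*(e_\alpha)$ on $\F(\K)$ respectively. The following is \cite[Theorem 6.1]{Sk2015} with an explicit constant, together with \cite[Theorem 5.1(4)]{Sk2015}.

\begin{thm}
\label{thm:main}
Let $q\in[-1,1]$ and $N,n\in\bN$. Let $Z_1,\ldots,Z_n\in\{L_\alpha,L_\alpha^*,R_\alpha,R^*_\alpha\mid\alpha\in\Lambda\}$, and let $z_1,\ldots,z_n$ be the corresponding operators on $\F(\K)$. Then
\[
|\Psi_N(Z_n\cdots Z_1)-\varphi(z_n\cdots z_1)|\leq\frac{n!-1}{N}.
\]
If $q=0$ and only indices from $K$ occur, the two moments are equal.
\end{thm}
\begin{proof}
Let $W:\F(\K)\to\X_N$ be the unital homomorphism with $We_\alpha=H_\alpha$. Put
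\[
w_m=z_m\cdots z_1\Omega\qqand\Delta_m=Z_m\cdots Z_1I_N-Ww_m.
\]
Then $\Delta_0=0$ and
\begin{equation}
\label{eq:recursion}
\Delta_m=Z_m\Delta_{m-1}+(Z_mW-Wz_m)w_{m-1}.
\end{equation}
Since $\Delta_{m-1}$ has degree at most $m-1$, Lemma \ref{lem:norms} gives $\|Z_m\Delta_{m-1}\|\leq m\|\Delta_{m-1}\|$. The vector $w_{m-1}$ is zero or a single word $e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_d}$ with $0\leq d\leq m-1$. If $Z_m$ is a creation matrix, the last term of (\ref{eq:recursion}) vanishes by (\ref{eq:creation}). If $Z_m$ is an annihilation matrix, this term vanishes for $d=0$, and otherwise has norm at most $\frac{m-1}N$ by Lemma \ref{lem:key}. Hence
\[
\|\Delta_m\|\leq m\|\Delta_{m-1}\|+\frac{m-1}N,
\]
and induction yields $\|\Delta_m\|\leq\frac{m!-1}N$. As $W$ is unital and preserves degrees, $\langle Ww_n,I_N\rangle=\langle w_n,\Omega\rangle$. So the difference of the two moments is $\langle\Delta_n,I_N\rangle$, and the estimate follows.

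If $q=0$ and only indices from $K$ occur, the last term of (\ref{eq:recursion}) always vanishes by Lemma \ref{lem:key}, so $\Delta_n=0$.
\end{proof}

\begin{rem}
\label{rem:strong}
The order $\frac1N$ cannot be improved, since $\Psi_N(L_k^*L_{k^t})=\frac1N$ by (\ref{eq:key}). Nor can the convergence be upgraded to convergence of operator norms when $0<|q|<1$. Indeed $[a^*(h),b(g)]$ acts as $q\langle g,h\rangle$ on $\H$, so $P=[L_k^*,R_k]$ satisfies $P(\eta I_N)=q\,\eta I_N$ for all $\eta\in\H$. Thus $\|P^2-P\|\geq|q^2-q|$ for every $N$, whereas $[l^*(e_k),r(e_k)]$ is the projection onto $\bC\Omega$.
\end{rem}

\section{Bi-Freeness from Constant Matrices}
\label{sec:constant}

To include constant matrices, it is enough to enlarge the domain of $W$.

\begin{cons}
\label{cons:free}
Let $\B$ be a unital algebra with a unital linear functional $\tau$. Let $\Y=\bigoplus_{d\geq0}\B\otimes(\K\otimes\B)^{\otimes d}$ be the algebraic free product of the unital algebras $\F(\K)$ and $\B$. It is spanned by the words $y=A_0e_{\alpha_1}A_1\cdots e_{\alpha_d}A_d$ with $A_j\in\B$. Let $\widehat L_\alpha,\widehat R_\alpha$ be left and right multiplication by $e_\alpha$, and let $\widehat L(A),\widehat R(A)$ be left and right multiplication by $A\in\B$. Define
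\[
\widehat L^*_\alpha y=\delta_{\alpha,\alpha_1}\tau(A_0)\,A_1e_{\alpha_2}\cdots e_{\alpha_d}A_d\qqand\widehat R^*_\alpha y=\delta_{\alpha,\alpha_d}\tau(A_d)\,A_0e_{\alpha_1}\cdots e_{\alpha_{d-1}}A_{d-1},
\]
both being zero when $d=0$. Let $\psi(T)$ be $\tau$ of the degree zero part of $T1$.
\end{cons}

\begin{lem}
\label{lem:bifree}
With respect to $\psi$, the families $(\{\widehat L_\alpha,\widehat L_\alpha^*\}_{\alpha\in\Lambda},\{\widehat R_\alpha,\widehat R^*_\alpha\}_{\alpha\in\Lambda})$ and $(\widehat L(\B),\widehat R(\B))$ are bi-free. The first is distributed as the corresponding operators on $\F(\K)$.
\end{lem}
\begin{proof}
Splitting each $A_j$ according to $\B=\bC1\oplus\ker\tau$ identifies $\Y$ with the free product of the pointed vector spaces $\X^1=\F(\K)$ and $\X^2=\B$, and $\psi(T)$ with the coefficient of $1$ in $T1$. The factorization $\X^i\otimes\Y^i\to\Y$ is multiplication. So left multiplication by an element of $\X^i$ is $\lambda_i$ of left multiplication on $\X^i$. If $u$ is a word in the $e_\beta$ and $y\in\Y^1$, then
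\[
\widehat L^*_\alpha(uy)=(l^*(e_\alpha)u)\,y.
\]
For non-empty $u$ this holds because $\tau(1)=1$. For empty $u$ both sides vanish, because $\Y^1$ is spanned by $1$ and words beginning in $\ker\tau$. Thus $\widehat L^*_\alpha=\lambda_1(l^*(e_\alpha))$. The right operators are handled symmetrically, and Definition \ref{defn:bifree} applies.
\end{proof}

Write $\psi_N$ for $\psi$ when $(\B,\tau)=(\M_N(\bC),\tr)$.

\begin{thm}
\label{thm:constant}
Let each of $Z_1,\ldots,Z_n$ be one of $L_\alpha,L^*_\alpha,R_\alpha,R^*_\alpha,L(A),R(A)$, with $\alpha\in\Lambda$ and $A$ a contraction. Then
\[
|\Psi_N(Z_n\cdots Z_1)-\psi_N(\widehat Z_n\cdots\widehat Z_1)|\leq\frac{n!-1}N.
\]
If $q=0$ and only indices from $K$ occur, the two moments are equal. In particular, for $q=0$ and every $N$, the family $(\{L_k,L_k^*\}_{k\in K},\{R_k,R_k^*\}_{k\in K})$ is bi-free from $(L(\M_N(\bC)),R(\M_N(\bC)))$.
\end{thm}
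\begin{proof}
Let $W:\Y\to\X_N$ be the homomorphism with $We_\alpha=H_\alpha$ and $WA=A$ for $A\in\M_N(\bC)$. It intertwines all the multiplication operators exactly. Put $w_m=\widehat Z_m\cdots\widehat Z_11$. Since $|\tr(A)|\leq1$ for a contraction $A$, each $w_m$ is zero or a single word of degree at most $m$ whose coefficients $A_j$ are contractions. Lemmas \ref{lem:norms} and \ref{lem:key} therefore bound the two terms of (\ref{eq:recursion}), with $\widehat Z_m$ in place of $z_m$, exactly as in Theorem \ref{thm:main}. As $\langle Ww_n,I_N\rangle=\psi_N(\widehat Z_n\cdots\widehat Z_1)$, the first two claims follow. The third follows from Lemma \ref{lem:bifree}.
\end{proof}

\begin{cor}
Let $q\in[-1,1]$. Suppose the matrices $B_m(N)\in\M_N(\bC)$ have a joint limit distribution with respect to $\tr$, and that $\sup_N\|B_m(N)\|<\infty$ for each $m$. Then $(\{L_\alpha,L^*_\alpha\}_{\alpha\in\Lambda},\{R_\alpha,R^*_\alpha\}_{\alpha\in\Lambda})$ is asymptotically bi-free from $(\{L(B_m(N))\}_m,\{R(B_m(N))\}_m)$.
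\end{cor}
\begin{proof}
After scaling, the $B_m(N)$ are contractions, so we may replace $\Psi_N$ by $\psi_N$. By Construction \ref{cons:free}, the $\psi_N$-moment of a fixed word is either zero for all $N$, or a product of normalized traces of fixed words in the $B_m(N)$. It thus converges to the $\psi$-moment of the same word, where $\B$ is the free algebra on the symbols $B_m$ and $\tau$ is their limit distribution. Now apply Lemma \ref{lem:bifree}.
\end{proof}

The argument works equally along a subsequence of $N$. Taking diagonal matrices gives \cite[Theorem 6.3]{Sk2015}, and taking $\M_n(\bC)\otimes I_{N/n}$ for multiples $N$ of $n$ gives \cite[Theorem 6.2]{Sk2015}.

\section{The Gaussian Case}
\label{sec:gaussian}

Random variables with moments of all orders form a pointed vector space with $\xi_0=1$ and $p_\X$ the expectation $E$, and they act on this space by multiplication. Hence $L$, $R$, and $\Psi_N$ make sense for Gaussian matrices.

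\begin{thm}
Let $S=S_\ell\sqcup S_r$ be finite and let $C=[c_{s,u}]_{s,u\in S}$ be real and positive semidefinite. For each $N$ let $\{X^s\}_{s\in S}$ be self-adjoint $N\times N$ matrices with centred, jointly Gaussian entries satisfying
\[
E(X^s_{i,j}X^u_{x,y})=\frac1Nc_{s,u}\,\delta_{i,y}\delta_{j,x}.
\]
Then $(\{L(X^s)\}_{s\in S_\ell},\{R(X^s)\}_{s\in S_r})$ converges in distribution to the centred bi-free central limit distribution with covariance matrix $C$. If $C$ is block diagonal, the subfamilies given by the blocks are asymptotically bi-free.
\end{thm}
\begin{proof}
Take $q=1$ and $K=S$, and choose real $\gamma_{s,k}$ with $c_{s,u}=\sum_k\gamma_{s,k}\gamma_{u,k}$. Put $g^s_{i,j}=\frac1{\sqrt N}\sum_k\gamma_{s,k}h^k_{i,j}$ and
\[
G^s_{i,j}=\begin{cases}a(g^s_{i,j})+a^*(g^s_{j,i})&\text{if }s\in S_\ell,\\ b(g^s_{i,j})+b^*(g^s_{j,i})&\text{if }s\in S_r.\end{cases}
\]
For $q=1$, the operator $a^*(h)=b^*(h)$ is the derivation of $\F(\H)$ sending $g\in\H$ to $\langle g,h\rangle\Omega$. These derivations commute with one another, and $[a^*(h),a(g)]=[a^*(h),b(g)]=\langle g,h\rangle$. Therefore
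\[
[a^*(g^s_{j,i}),G^u_{x,y}]=\langle g^u_{x,y},g^s_{j,i}\rangle=E(X^s_{i,j}X^u_{x,y}).
\]
Let $G_1,\ldots,G_n$ be any of the $G^s_{i,j}$, and let $X_1,\ldots,X_n$ be the matching Gaussian entries. The creation part of $G_1$ contributes nothing to $\varphi(G_1\cdots G_n)$. Commuting its annihilation part to the right gives
\[
\varphi(G_1\cdots G_n)=\sum_{m=2}^nE(X_1X_m)\,\varphi(G_2\cdots G_{m-1}G_{m+1}\cdots G_n).
\]
Gaussian integration by parts gives the same recursion for $E(X_1\cdots X_n)$, so the two arrays have the same joint moments.

By the definitions of $L$ and $R$, the value of $\Psi_N$ on a product of left and right matrices depends only on the joint moments of their entries. We may thus replace $L(X^s)$ and $R(X^s)$ by
\[
L([G^s_{i,j}])=\sum_k\gamma_{s,k}(L_k+L_k^*)\qqand R([G^s_{i,j}])=\sum_k\gamma_{s,k}(R_k+R_k^*)
\]
for $s\in S_\ell$ and $s\in S_r$ respectively. By Theorem \ref{thm:main}, these converge to the operators $x_s$ of Theorem \ref{thm:clt} with $f_s=\sum_k\gamma_{s,k}e_k$. The Gram matrix of the $f_s$ is $C$, and both claims follow.
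\end{proof}

One left and one right matrix give \cite[Theorem 4.10]{Sk2015}. Independent pairs have a block diagonal covariance matrix and a moment involves only finitely many of them, which gives \cite[Theorem 4.11]{Sk2015}.

\end{document}
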